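\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ga}{\mathbb G_a}
\newcommand{\F}{\mathbb F}
\newcommand{\Fpbar}{\overline{\mathbb F}_p}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\bk}{\mathbf k}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\sm}{\smallsetminus}
\newcommand{\ser}{\{\!\{F\}\!\}}
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\Sc}{Sc}

\begin{document}

\title[Zilber--Pink for vector groups]{Short additive equations and the Zilber--Pink problem for vector groups in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}
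\maketitle

Let $K$ be an algebraically closed field of characteristic $p>0$ and $k\subset K$ an algebraically closed subfield. The main cases are $k=\Fpbar$ and $k=K$. Write $F$ for the Frobenius and $k\{F\}$ for the ring of additive polynomials over $k$. An \emph{additive form} over $k$ is a polynomial
\[
\lambda=\sum_{j=1}^n\sum_{a\geq0}c_{j,a}X_j^{p^a},\qquad c_{j,a}\in k .
\]
Its \emph{length} is the number of nonzero $c_{j,a}$, and its \emph{linear part} is the vector $(c_{j,0})_j$. The additive forms make up the left module $k\{F\}^n$. We call forms \emph{independent} if they are linearly independent in this module.

We use the following classical facts (see \cite[Chapter 3]{Sp}). The ring $k\{F\}$ is left and right Euclidean, so its finitely generated torsion-free modules are free. The common kernel of $c$ independent forms has codimension $c$ in $\Ga^n$, and a closed subgroup of codimension $c$ defined over $k$ is killed by $c$ independent forms over $k$.

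A \emph{$k$-coset} is the translate, by a point of $k^n$, of a connected closed subgroup of $\Ga^n$ defined over $k$. For an irreducible closed subset $A$ of $\Ga^n$ over $K$, let $\Lambda_k(A)$ be the module of forms over $k$ whose restriction to $A$ is a constant belonging to $k$. Its rank is the codimension of the smallest $k$-coset containing $A$. The \emph{defect} of $A$ is
\[
\df_k(A)=n-\rk\Lambda_k(A)-\dim A .
\]
Let $V$ be a closed subset containing $A$. Following \cite{HP}, we call $A$ \emph{$k$-optimal} in $V$ if $\df_k(A')>\df_k(A)$ for every irreducible closed $A'$ with $A\subsetneq A'\subset V$.

We say that $V$ has \emph{complexity at most $D$} if it is the zero set of at most $D$ polynomials, each a sum of at most $D$ terms $cX_{j_1}^{p^{a_1}}\cdots X_{j_s}^{p^{a_s}}$ with $0\leq s\leq D$. The exponents $a_1,\dots,a_s$ are unrestricted. For fixed $n$, a bound on the degrees of the equations gives a bound on the complexity.

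In characteristic $0$, the conjectures of Zilber \cite{Zi}, Bombieri--Masser--Zannier \cite{BMZ} and Pink \cite{Pi} predict that a subvariety of a torus has finitely many optimal subvarieties. Here Frobenius destroys finiteness (Remark~\ref{rem-frob}). We prove that the number of terms in the additive equations remains bounded.

\begin{thm}\label{thm-main}
Let $V$ be a closed subset of $\Ga^n$ over $K$. There is an integer $N$ with the following properties.
\begin{itemize}
\item[a)] If $A$ is $k$-optimal in $V$, then $\Lambda_k(A)$ contains $\rk\Lambda_k(A)$ independent forms of length at most $N$.
\item[b)] If $H$ is a $k$-coset and $A\subset V\cap H$ is closed and irreducible, then $\Lambda_k(A)$ contains at least
\[
\dim A-(\dim V+\dim H-n)
\]
independent forms of length at most $N$.
\end{itemize}
If $k=K$ and $V$ has complexity at most $D$, then $N$ can be chosen in terms of $n$ and $D$ alone, independently of $p$.
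\end{thm}

For $k=\Fpbar$ this is a Zilber--Pink statement, and it includes the atypical points. It applies in particular to torsion translates of submodules of any Drinfeld module or $t$-module defined over a finite field. For $k=K$ it is the counterpart of the structure theorem for intersections with arbitrary cosets of subtori in \cite{Zi,BMZ}.

For non-degenerate $V$, and subgroups defined over a fixed finite field, we also obtain non-density.

\begin{thm}\label{thm-dense}
Let $V\subset\Ga^n$ be irreducible of dimension $v$ over $K$. Assume that, as elements of $K(V)$,
\begin{itemize}
\item[(i)] any $v$ independent forms over $\Fpbar$ are algebraically independent over $K$,
\item[(ii)] any $v+1$ independent forms over $\Fpbar$ are algebraically independent over $\Fpbar$.
\end{itemize}
Let $q$ be a power of $p$. Then the points of $V$ at which $v+1$ independent forms with coefficients in $\F_q$ vanish are not Zariski dense in $V$.
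\end{thm}

Masser \cite{Ma} began the study of these questions in characteristic $p$ with curves in $\mathbb G_m^n$. Brownawell and Masser \cite{BM} took up $\Ga^n$ with its Frobenius structure. They stated a finiteness conjecture for curves and proved it for $n=3$. The case $v=1$ of Theorem~\ref{thm-dense} is a statement of that kind for all $n$, though we do not claim that (i) and (ii) are their hypotheses.

For subvarieties of $\Ga^n$ of arbitrary dimension, the earlier results known to us are of Mordell--Lang type: Ghioca \cite{Gh} treated finitely generated $\F_q[F]$-modules, after the work of Moosa and Scanlon \cite{MS} on semiabelian varieties. We return to this in Section~\ref{sec-appl}.

For tori, Kowalski \cite{K3} has recently combined an Ax--Schanuel inequality in characteristic $p$ with ultralimits of multiplicative relations. He also announces a proof of Masser's conjecture and a general form of Ax's theorem on formal intersections, and he discusses a conjecture of Bays on cosets of subtori. We do not use the announced results.

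\begin{rem}\label{rem-frob}
The degrees of the forms in Theorem~\ref{thm-main} cannot be bounded. Let $V\subset\Ga^4$ be the square of the hyperbola $X_1X_2=1$. It has defect $2$. For every $a\geq0$ the graph of $F^a$ is an optimal curve of defect $1$, whose module $\Lambda_k$ is generated by $X_3-X_1^{p^a}$ and $X_4-X_2^{p^a}$. This is the additive version of an example of Bays and Zilber, recalled in \cite[\S1.3]{K3}.
\end{rem}

\begin{rem}
The coefficients in b) cannot be confined to a finite field, even when $V$ and $H$ are defined over $\F_p$. Let $V\subset\Ga^6$ be the fourfold of $2\times3$ matrices of rank at most $1$. Fix $q$ and $N$, and take $c\in\F_{p^a}\sm\F_q$ and $P,Q\in\F_p[F^a]$. The matrices with columns $w,P(w),Q(w)$ form a subgroup $H$ of dimension $2$. The intersection $V\cap H$ has expected dimension $0$, but contains the curve $A$ given by $w=(u,cu)$.

No $c^{p^l}$ lies in $\F_q$. So a nonzero form over $\F_q$ of length at most $N$ which is constant on $A$ gives a nontrivial relation $\alpha+\beta P+\gamma Q=0$ in $\F_q\{F\}$, with at most $N$ terms in $\alpha,\beta,\gamma$. Suppose that $P,Q$ have degree less than $T$ in $F^a$. Cutting the relation at a long gap and dividing by a power of $F$, we may assume that the degrees of $\alpha,\beta,\gamma$ are at most $NaT$. Hence only $T^{O(1)}p^T$ of the $p^{2T}$ pairs $(P,Q)$ admit such a relation.
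\end{rem}

The proof takes place in an ultraproduct, where widely separated powers of Frobenius behave like independent operators, as in \cite{Hr}. For this reason we obtain no explicit value of $N$. We sort the elements of the ultraproduct by their degree of inseparability, which we call their scale. A variant of Ax's theorem \cite{Ax} bounds the algebraic dependence that can occur at one scale. We then bound the number of scales at which dependence occurs, by changing finitely many Frobenius twists of a point while keeping the others fixed. The averages of transcendence degrees and the splicing used for this are in the spirit of Gromov's symbolic algebraic varieties \cite{Gr}.

\section{Statement in an ultraproduct and first reductions}\label{sec-ultra}

Fix a non-principal ultrafilter on $\N$. The words ``almost all $i$'' refer to it. For each $i$ let $k_i\subset\Omega_i$ be algebraically closed fields of characteristic $p_i>0$. Let $\bk\subset\Omega$ be their ultraproducts and $\bZ$ the ultrapower of $\Z$. Every $a\in\bZ$ defines an automorphism $F^a$ of $\Omega$ which preserves $\bk$. There are two cases.
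\begin{itemize}
\item Almost all $p_i$ equal one prime $p$. Then $\Omega$ has characteristic $p$, and we put $G=\bZ/\Z$ and $R=\bk\{F\}$.
\item Otherwise $\Omega$ has characteristic $0$, and we put $G=\bZ$ and $R=\bk$.
\end{itemize}
In both cases $G$ is a nonzero totally ordered abelian group, and $R$ is the endomorphism ring of $\Ga$ over $\bk$.

Let $E\subset G$ be finite and nonempty. A \emph{large cube for $E$} is a set $B=[0,T)^s$, with $T\to\infty$, in a fixed nonzero subgroup $\Z^s\subset G$ containing $E$. It satisfies $|B+E|\sim|B|$, and $g+E\subset B$ for all but $o(|B|)$ elements $g\in B$.

Algebraicity and the transcendence degree $\td$ have their ordinary meaning in $\Omega$. We work inside a large algebraically closed extension of $\Omega$. Two tuples are \emph{conjugate} over a field $L$ if they satisfy the same polynomial equations over $L$. We write $y\perp_Lz$ if $L(y)$ and $L(z)$ are algebraically independent over $L$. This relation is symmetric. It is also transitive: for $L\subset L'$, we have $y\perp_L(L',z)$ if and only if $y\perp_LL'$ and $y\perp_{L'}z$. If $L\subset L'$ are algebraically closed, then $y\perp_LL'$ means that $L$ contains the field of definition of the locus of $y$ over $L'$.

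Let $x\in\Omega^n$ be represented by tuples $x^{(i)}$. Let $d(x)$ be the value of $\td(x^{(i)}/k_i)$ for almost all $i$. Let $r(x)$ be, for almost all $i$, the rank of the $k_i\{F\}$-submodule of $\Omega_i/k_i$ generated by the coordinates of $x^{(i)}$.

Choose a representative $\tilde g\in\bZ$ of each $g\in G$ and put $x[g]=F^{\tilde g}(x)$. For $B\subset G$ put $x[B]=(x[g])_{g\in B}$, and let $L_B$ be the algebraic closure of $\bk(x[B])$. This field does not depend on the representatives, and $F^{\tilde g}(L_B)=L_{B+g}$. Put
\[
t(B)=\td(L_B/\bk),\qquad \delta(x)=\inf_B\frac{t(B)}{|B|},
\]
where the infimum is over finite nonempty $B$.

We call $x$ \emph{$F$-transcendental} if the $x_j[g]$, for $1\leq j\leq n$ and $g\in G$, are algebraically independent over $\bk$. We call $x$ \emph{additively free} if no nontrivial finite sum $\sum c_{j,a}F^a(x_j)$, with $c_{j,a}\in\bk$ and $a\in\bZ$, belongs to $\bk$.

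\begin{thm}\label{thm-ultra}
If $x\in\Omega^n$ is additively free, then
\[
n-\delta(x)\leq r(x)-d(x).
\]
\end{thm}

Two lemmas are needed to pass from this to Theorem~\ref{thm-main}.

\begin{lem}\label{lem-delta}
Let $x\in\Omega^n$, and suppose that $u=(x_1,\dots,x_\delta)$ is a maximal $F$-transcendental subtuple. There is a finite set $E\subset G$ containing $0$ with the following property. Let $B$ be finite, and let $(z[g])_{g\in B}$ be any family of $n$-tuples such that $z[g+E]$ is conjugate to $x[g+E]$ over $\bk$ whenever $g+E\subset B$. Then
\begin{equation}\label{eq-delta}
\td(z[B]/\bk)\leq\delta|B|+n\,\bigl|\{g\in B: g+E\not\subset B\}\bigr| .
\end{equation}
Moreover $\delta=\delta(x)$, and $t(B)/|B|\to\delta$ along large cubes for $E$.
\end{lem}

\begin{proof}
Let $j>\delta$. For some finite $E_j$ the family $(u[E_j],x_j[E_j])$ is algebraically dependent, while $u[E_j]$ is independent. So some $x_j[g_0]$ is algebraic over $u[E_j]$ and the $x_j[g]$ with $g\in E_j$ and $g<g_0$. After a translation $g_0=0$. Let $E$ be the union of $\{0\}$ and the $E_j$.

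For every $g$, the element $x_j[g]$ is then algebraic over $u[g+E]$ and the $x_j[g']$ with $g'\in g+E$ and $g'<g$. The same holds for $z$ when $g+E\subset B$. Running through $B$ in increasing order gives \eqref{eq-delta}. The last assertions follow by taking $z=x$, since $t(B)\geq\delta|B|$ for all finite $B$.
\end{proof}

A \emph{sparse polynomial} is an element of the ultraproduct of the rings $k_i[X_1,\dots,X_n]$ of the form $f(X^{p^{a_1}},\dots,X^{p^{a_s}})$. Here $p=(p_i)$, the $a_l\geq0$ belong to $\bZ$, and $f$ is an ordinary polynomial over $\bk$ in $ns$ variables. We may assume that the $a_l$ have distinct classes in $G$. The ratios of successive $p^{a_l}$ are then infinite, so distinct monomials of $f$ remain distinct after substitution. It follows that a tuple is $F$-transcendental if and only if no nonzero sparse polynomial vanishes at it. (Negative exponents are removed from a relation by applying some $F^a$.)

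\begin{lem}\label{lem-closure}
Let $A_i$ be the locus of $x^{(i)}$ over $k_i$. For almost all $i$ there is an irreducible closed $A'_i\supset A_i$ of dimension at least $\delta(x)$, such that every sparse polynomial vanishing at $x$ vanishes on almost all $A'_i$.
\end{lem}

\begin{proof}
Renumber the coordinates and take $u$ as in Lemma~\ref{lem-delta}. For each $j>\delta$ choose a nonzero sparse polynomial $P_j$ with $P_j(u,x_j)=0$. Let $A'_i$ be an irreducible component containing $A_i$ of the zero set of these $n-\delta$ polynomials. Its dimension is at least $\delta$.

Let $x'$ be the tuple defined by the generic points of the $A'_i$, and $u'$ its first $\delta$ coordinates. A sparse polynomial vanishing at $x'$ vanishes at $x$. Hence $u'$ is $F$-transcendental, and it is a maximal such subtuple because of the $P_j$.

Let $Q$ be sparse with $Q(x)=0$, and put $z=Q(x')$. Then $z$ is algebraic over $\bk(x'[E'])$ for some finite $E'\ni0$. So $(u',z)[B]$ is algebraic over $\bk(x'[B+E'])$, which has transcendence degree $(\delta+o(1))|B|$ along suitable large cubes. Therefore $(u',z)$ is not $F$-transcendental, and there is a relation
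\[
\sum_{l=0}^sQ_l(u')z^{e_l}=0
\]
with nonzero sparse $Q_l$ and $e_0<\dots<e_s$ in $\bZ$. If $z\neq0$, then $\sum_lQ_l\,Q^{e_l-e_0}$ vanishes on almost all $A'_i$, hence at $x$. This gives $Q_0(u)=0$, which is impossible. So $z=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main} assuming Theorem~\ref{thm-ultra}]
Assertion b) follows from a). Indeed $A$ is contained in a $k$-optimal $A'$ with $\df_k(A')\leq\df_k(A)\leq\dim H-\dim A$, and $\Lambda_k(A')\subset\Lambda_k(A)$ has rank
\[
n-\df_k(A')-\dim A'\geq n-\dim H+\dim A-\dim V .
\]

We next prove a) for $k=K$, with the stated uniformity. Suppose that it fails for some $n$ and $D$. For each $i$ we then have a field $k_i$, a closed set $V_i$ of complexity at most $D$, and an optimal $A_i\subset V_i$ for which $N=i$ does not suffice. Let $x$ be defined by the generic points of the $A_i$, and put $r=r(x)$ and $d=d(x)$. For almost all $i$, the module $\Lambda_{k_i}(A_i)$ has rank $n-r$ and the defect of $A_i$ is $r-d$.

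Renumber so that $x^\circ=(x_1,\dots,x_\ell)$ is a maximal additively free subtuple. For each $j>\ell$ there is an additive sparse polynomial $\lambda_j$ in $X_1,\dots,X_\ell,X_j$ which involves $X_j$ and satisfies $\lambda_j(x)\in\bk$. For almost all $i$ these give $n-\ell$ independent forms in $\Lambda_{k_i}(A_i)$, of bounded length. In particular $r(x^\circ)=r$ and $d(x^\circ)=d$. By Theorem~\ref{thm-ultra},
\begin{equation}\label{eq-ell}
\ell-\delta(x)\leq\ell-\delta(x^\circ)\leq r-d .
\end{equation}

Take $A'_i$ as in Lemma~\ref{lem-closure}. The equations of the $V_i$ define finitely many sparse polynomials, so $A'_i\subset V_i$ for almost all $i$. The $\lambda_j$ are constant on $A'_i$, so the defect of $A'_i$ is at most $\ell-\delta(x)\leq r-d$. Optimality gives $A'_i=A_i$. Thus $\delta(x)\leq d$, and \eqref{eq-ell} gives $\ell\leq r$. The $\lambda_j$ now contradict the choice of the $A_i$.

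Finally we treat arbitrary $k$ by spreading out (compare \cite{BMZ2} for tori in characteristic $0$). For a tuple $z$ in an extension of $k$, let $\Gamma(z)$ be the $k\{F\}$-module generated by its coordinates modulo $k$. Let $V$ be defined by equations over $K_0=k(b_1,\dots,b_s)\subset K$, where $b_l\notin k$. Choose successively constants $c_{l,j}\in k$, for $1\leq l\leq s$ and $0\leq j\leq n$, so that each function $1/(b_l-c_{l,j})$ has a pole along a prime divisor where the preceding ones are regular, on a fixed normal projective model of $K_0$. These functions are linearly independent over $k\{F\}$ modulo $k$. Each tuple $b^j=(1/(b_l-c_{l,j}))_l$ generates $K_0$.

Let $\mathcal S_j$ be the locus of $b^j$ over $k$. Clearing denominators gives a closed set $\mathcal V_j\subset\Ga^n\times\mathcal S_j\subset\Ga^{n+s}$ over $k$ whose fibre at $b^j$ is $V$. By the case already proved, one integer $N$ satisfies a) for $\mathcal V_0,\dots,\mathcal V_n$.

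Let $A$ be $k$-optimal in $V$, with generic point $x$ over $K$. Since $\rk\Gamma(x)\leq n$, there is a $j$ such that $b=b^j$ satisfies $\Gamma(x)\cap\Gamma(b)=0$. We claim that the locus $\mathcal A$ of $(x,b)$ over $k$ is optimal in $\mathcal V_j$.

Let $\mathcal A\subsetneq\mathcal A'\subset\mathcal V_j$ be irreducible. Its fibre at $b$ has an irreducible component $A'\supsetneq A$. If $x'$ is generic in $A'$ over $K$, then $(x',b)$ is generic in $\mathcal A'$ over $k$. Every relation over $k$ satisfied by $(x',b)$ is satisfied by $(x,b)$, so $\Gamma(x')\cap\Gamma(b)=0$. Hence
\[
\df_k(\mathcal A')-\df_k(A')=s-\dim\mathcal S_j=\df_k(\mathcal A)-\df_k(A),
\]
which proves the claim. The forms in $\Lambda_k(\mathcal A)$ do not involve the last $s$ variables, so $\Lambda_k(\mathcal A)=\Lambda_k(A)$. This proves a).
\end{proof}

Theorem~\ref{thm-ultra} follows in turn from the next proposition, on dividing by $|B|$ and taking large cubes for $E\cup\Phi$.

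\begin{prop}\label{prop-main}
Let $x\in\Omega^n$ be additively free. There is a finite nonempty set $\Phi\subset G$ such that, for every finite $B\subset G$,
\[
n|B|-t(B)\leq\bigl(r(x)-d(x)\bigr)\,|B+\Phi| .
\]
\end{prop}

Sections~\ref{sec-ax} to~\ref{sec-end} prove this proposition.

\section{An additive variant of Ax's theorem}\label{sec-ax}

There are no ultraproducts in this section. Let $S$ be a field of characteristic $p$ such that $C=\bigcap_jS^{p^j}$ is algebraically closed. Let $k\subset C$ be an algebraically closed subfield.

Let $C\ser$ be the ring of skew power series in $F$. Each nonzero element is a unit times a power of $F$, and finitely generated torsion-free modules are free. The group $\widehat S=\varprojlim S/S^{p^j}$ is a torsion-free left $C\ser$-module, and the kernel of $S\to\widehat S$ is $C$. A \emph{formal relation} of $y\in S^m$ is an element of $C\ser^m$ which kills $y$ in $\widehat S$. The formal relations form a direct summand, so they have a basis with linearly independent linear parts. The same holds for those with coefficients in $k$.

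\begin{prop}\label{prop-ax}
Let $M\subset S$ be a finitely generated extension of $C$ containing $d\geq0$ elements which are $p$-independent in $S$. Let $y\in M^m$, and assume that $\lambda(y)\notin C$ for every nonzero $\lambda\in k\{F\}^m$. If $y$ has $s$ linearly independent formal relations in $k\ser^m$, then
\[
s\leq\td(M/C)-d .
\]
\end{prop}

The hypothesis allows $y$ to satisfy additive equations with coefficients in $C$. The first step of the proof deals with these. The second step uses Kowalski's descent of linear dependence along the fields $M\cap S^{p^j}$, from \cite[Proposition 2.5]{K1} and \cite[Proposition 3.2]{K2}, after a saturation like that of \cite[Proposition 2.2]{K3}.

\begin{lem}\label{lem-disjoint}
Let $K_1$ be a finitely generated extension of $k$ and $w_1,\dots,w_e\in K_1$. There is an integer $T_0$ with the following property. For $T\geq T_0$, let $W$ be the $k$-span of the $w_l^{p^j}$ with $0\leq j\leq T-T_0$. Then $K_1^{p^T}\otimes_kW\to K_1$ is injective.
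\end{lem}

\begin{proof}
We may assume $K_1\neq k$. Take a normal projective model of $K_1$, an effective divisor $\mathcal D$ bounding the poles of the $w_l$, and a smooth point outside $\mathcal D$ with local parameters $t=(t_1,t_2,\dots)$. Choose $T_0\geq0$ with $p^{T_0}>\deg\mathcal D$, and put $q=p^T$.

A nonzero element of $W$ has poles bounded by $p^{T-T_0}\mathcal D$. Its divisor of zeros has degree less than $q$, so it vanishes to order less than $q$ at the chosen point. Thus $W$ injects into $k[[t]]/(t_1^q,t_2^q,\dots)$. By Nakayama's lemma, a $k$-basis of $W$ extends to a basis of the free $k[[t^q]]$-module $k[[t]]$. It is therefore linearly independent over $K_1^q$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-ax}]
Let $\lambda$ be an $s\times m$ matrix over $k\ser$ whose rows are formal relations with independent linear parts. The module
\[
\mathcal N=\{\mu\in C\{F\}^m:\mu(y)\in C\}
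\]
is a direct summand, since $C$ is algebraically closed. Let $\nu$ be a $c\times m$ matrix whose rows are a basis of $\mathcal N$. Complete $\nu$ to an invertible matrix, and let $\psi$ consist of the last $m-c$ columns of the inverse. Then $\mathcal N=\{\mu:\mu\psi=0\}$.

\smallskip\noindent\emph{First step: the rows of $\nu$ and $\lambda$ are linearly independent over $C\ser$.}
Otherwise $\alpha\nu=\beta\lambda$ for row vectors $\alpha\neq0$ and $\beta$. Let $K_1\subset C$ be generated over $k$ by the coefficients of $\nu$ and $\psi$. Take $T_0$ from Lemma~\ref{lem-disjoint}, applied to the coefficients of $\psi$.

For $T\geq T_0$, let $P$ be the $C$-vector space of those $\mu\in C\{F\}^m$ of degree at most $T-T_0$ in $F$ which, modulo every $F^J$, are $C$-linear combinations of rows of
\begin{equation}\label{eq-rows}
F^j\lambda\quad(j\geq0),\qquad F^j\nu\quad(j\geq T).
\end{equation}
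These rows are formal relations. So $\mu(y)\in\bigcap_JS^{p^J}=C$ for $\mu\in P$, that is, $P\subset\mathcal N$. Their coefficients lie in $K_1^{p^T}$. So $P$ is a decreasing intersection of finite-dimensional spaces defined over $K_1^{p^T}$, and is itself defined over this field.

We show that $P\neq0$ for large $T$. Let $o$ be the $F$-adic order of $\alpha$ and $e$ the degree of $\nu$. For $0\leq l<T-o$ write $F^l\alpha=\alpha_l+\alpha'_lF^T$ with $\deg\alpha_l<T$. The $\alpha_l$ are nonzero and have distinct orders. Hence the vectors
\[
\alpha_l\nu=F^l\beta\lambda-\alpha'_lF^T\nu
\]
are linearly independent over $C$. They have degree less than $T+e$, and modulo every $F^J$ they are combinations of the rows \eqref{eq-rows}. Requiring the coefficients of degree greater than $T-T_0$ to vanish gives
\[
\dim P\geq T-o-m(e+T_0).
\]

For large $T$ we have thus found a nonzero $\mu\in\mathcal N$ of degree at most $T-T_0$ with coefficients in $K_1^{p^T}$. Write $\mu=\sum_lf_l\mu_l$, where the $f_l\in K_1^{p^T}$ are linearly independent over $k$ and the $\mu_l\in k\{F\}^m$ have degree at most $T-T_0$. Then $\sum_lf_l(\mu_l\psi)=0$, and the coefficients of $\mu_l\psi$ lie in the space $W$ of Lemma~\ref{lem-disjoint}. So every $\mu_l\psi$ vanishes. Some nonzero $\mu_l$ therefore lies in $\mathcal N$, contrary to the hypothesis on $y$.

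\smallskip\noindent\emph{Second step: differential forms.}
The $C\{F\}$-submodule of $M/C$ generated by $y$ is free of rank $m-c$. Let $z\in M^{m-c}$ represent a basis. If a nontrivial $C$-linear combination of the $z_j$ equals $w^p$ with $w\in M$, replace by $w$ one of the $z_j$ which occur in it. The new tuple is a basis of a strictly larger module, which $F$ maps into the old one.

This process stops. Indeed, on a normal projective model of $M$ over $C$, the poles of all the functions obtained are bounded by one divisor. So all the modules lie in one finitely generated $C\{F\}$-module. At the end, the $dz_j\in\Omega^1_{M/C}$ are linearly independent over $C$.

The submodules of $\widehat S$ generated by $y$ and by $z$ have the same rank, which is at most $m-c-s$ by the first step. So $z$ has $s$ formal relations with independent linear parts $(c_{l,j})_j$, $1\leq l\leq s$. The forms $\omega_l=\sum_jc_{l,j}\,dz_j$ are linearly independent over $C$.

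For $j\geq1$ put $M_j=M\cap S^{p^j}$. Truncate the $l$-th relation modulo $F^j$ and evaluate it at $z$. This gives an element of $M_j$ whose differential is $\omega_l$. Thus the $\omega_l$ lie in the image of the $M_j$-linear map
\[
\Omega^1_{M_j/C}\longrightarrow\Omega^1_{M/C}.
\]
The source has dimension $\td(M/C)$, because $M^{p^j}\subset M_j\subset M$ and $C$ is perfect. If $b_1,\dots,b_d\in M$ are $p$-independent in $S$, then the $b_l^{p^j}$ are $p$-independent in $M_j$, and their differentials lie in the kernel. So the image has dimension at most $\td(M/C)-d$.

Suppose that $s$ exceeds this number. Then the space $Z_j\subset M_j^s$ of linear relations among the $\omega_l$ is nonzero for every $j$. We have $Z_{j+1}\subset Z_j$, so $\dim_{M_j}Z_j$ is nonincreasing, hence eventually constant. From then on the $Z_j$ have the same reduced row echelon basis. Its entries lie in $\bigcap_jM_j=C$, which contradicts the independence of the $\omega_l$ over $C$.
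\end{proof}

\section{Scales}\label{sec-scales}

We return to the setting of Section~\ref{sec-ultra}. Assume that $\Omega_i$ is the algebraic closure of a finitely generated extension $K_i$ of $k_i$. Let $S$ be the ultraproduct of the separable closures $K_i^{\rm sep}$, and put $S_a=F^a(S)$ for $a\in\bZ$. These fields decrease as $a$ increases.

For $f\in\Omega_i\sm k_i$ there is a largest integer $a$ with $f\in F^a(K_i^{\rm sep})$, because a nonconstant element of a function field is not a $p_i^a$-th power in it for large $a$. Hence for $f\in\Omega\sm\bk$ there is a largest $a\in\bZ$ with $f\in S_a$. Its class in $G$ is the \emph{scale} of $f$. The elements of $\bk$ have scale $+\infty$. The elements of scale at least $g$, and those of scale greater than $g$, form the fields
\[
\Omega^{\geq g}=\bigcup_aS_a,\qquad\Omega^{>g}=\bigcap_aS_{a+1},
\]
where $a$ runs over the representatives of $g$.

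Each $S_a$ is separably closed, and so are these two fields. They are also perfect, hence \emph{algebraically closed}. In particular, elements of $\Omega\sm\bk$ with distinct scales are algebraically independent over $\bk$.

For a finite tuple $z$ in $\Omega$ put
\[
\mu_g(z)=\td(z/\Omega^{>g})-\td(z/\Omega^{\geq g}),\qquad\Sc(z)=\{g\in G:\mu_g(z)>0\}.
\]
Thus $g\notin\Sc(z)$ means that $z\perp_{\Omega^{>g}}\Omega^{\geq g}$. The number $\mu_g(z)$ does not decrease when coordinates are added to $z$, and $\Sc(z[g])=\Sc(z)+g$.

\begin{lem}\label{lem-sum}
We have $\sum_g\mu_g(z)=\td(z/\bk)$. If the sets $\Sc(z_1),\dots,\Sc(z_s)$ are pairwise disjoint, then $\Sc(z_1,\dots,z_s)$ is their union.
\end{lem}

\begin{proof}
Start with $g$ smaller than the scales of all coordinates of $z$, so that $\td(z/\Omega^{>g})=0$. The field of definition of the locus of $z$ over $\Omega^{>g}$ is finitely generated. If it lies in $\bk$, then $\td(z/\Omega^{>g})=\td(z/\bk)$ and $\mu$ vanishes above $g$. Otherwise let $g'>g$ be the least scale of its generators. Then
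\[
\td(z/\Omega^{>g})=\td(z/\Omega^{\geq g'})<\td(z/\Omega^{>g'}),
\]
and $\mu$ vanishes strictly between $g$ and $g'$. Replace $g$ by $g'$ and repeat. The process stops after at most $\td(z/\bk)$ steps, which proves the formula.

For $z=(z_1,\dots,z_s)$ as in the second assertion, $\mu_g(z)\geq\sum_j\mu_g(z_j)$ for all $g$. Since $\td(z/\bk)\leq\sum_j\td(z_j/\bk)$, summing over $g$ shows that all these inequalities are equalities.
\end{proof}

\begin{lem}\label{lem-cluster}
For every finite tuple $z$ and every integer $s$, there is a finite nonempty $\Phi_0\subset G$ such that $\Sc(z[I])\subset I+\Phi_0$ for all $I\subset G$ with $|I|\leq s$.
\end{lem}

\begin{proof}
Define \emph{clusters} recursively. A singleton is a cluster. The union of two disjoint clusters $I,I'$ is a cluster if $\Sc(z[I])$ meets $\Sc(z[I'])$. The sets $\Sc$ are finite and compatible with translation. By induction there are therefore finitely many clusters of each size, up to translation. So some $\Phi_0$ works for all clusters of size at most $s$.

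Given $I$, start from its partition into singletons, and merge two parts whenever their sets $\Sc$ meet. We end with a partition into clusters whose sets $\Sc$ are pairwise disjoint. Lemma~\ref{lem-sum} finishes the proof.
\end{proof}

From now until the end of Section~\ref{sec-end}, we fix $x$ as in Proposition~\ref{prop-main} and put
\[
r=r(x),\qquad d=d(x),\qquad\rho=r-d .
\]
We take $K_i=k_i(x^{(i)})$, and replace $\Omega_i$ by the algebraic closure of $K_i$. This changes nothing in the proposition.

\begin{lem}\label{lem-one-scale}
Let $g\in G$ and $C=\Omega^{>g}$. Let $y$ be an $m$-tuple in $\Omega^{\geq g}$ whose coordinates are finite sums $\sum c_{j,a}F^a(x_j)$ with $c_{j,a}\in\bk$. Assume that $\lambda(y)\notin C$ for every nonzero $\lambda\in R^m$. Then
\[
m-\td(y/C)\leq\rho .
\]
\end{lem}

\begin{proof}
Choose a representative $a$ of $g$ with $y\in S_a^m$. Append coordinates of $F^a(x)$ to $y$ for as long as the hypothesis is preserved. This does not decrease $m-\td(y/C)$. So we may assume that $M=C(y,F^a(x))\subset S_a$ is algebraic over $C(y)$. For almost all $i$, the same $d$ coordinates of $x^{(i)}$ form a separating transcendence basis of $K_i$, hence a $p_i$-basis of $K_i^{\rm sep}$. Let $b\in M^d$ consist of the corresponding coordinates of $F^a(x)$.

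We have $r(y)\leq r$. So for almost all $i$, the forms $\lambda$ over $k_i$ with $\lambda(y^{(i)})\in k_i$ make up a direct summand of rank at least $s=\max(m-r,0)$. Choose $s$ such forms with independent linear parts.

Suppose that $\Omega$ has characteristic $0$, so that $C=S_{a+1}$. If $s>0$, the linear part of one of these forms gives a nontrivial $\bk$-linear combination of the $y_j$ lying in $C$. So $m\leq r$. The monomials in $b$ are linearly independent over $S_{a+1}$, since their exponents are less than almost all $p_i$. So $\td(M/C)\geq d$, and the lemma follows.

Suppose that $\Omega$ has characteristic $p$. Then $C=\bigcap_jS_a^{p^j}$, and $b$ is $p$-independent in $S_a$. The coefficients of $F^l$, for $l\in\N$, in the chosen forms define $s$ elements of $\bk\ser^m$ with independent linear parts. They are formal relations of $y$ for the field $S_a$, because the terms of degree at least $j$ in $F$ contribute an element of $S_a^{p^j}$. Proposition~\ref{prop-ax} gives $m-r\leq\td(M/C)-d$.
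\end{proof}

\section{Local modifications}\label{sec-local}

Fix $E$ as in Lemma~\ref{lem-delta}, and put $\delta=\delta(x)$. For finite $W\subset G$ put
\[
\partial W=(W+E-E)\sm W .
\]
The next lemma says that the twists of $x$ outside $W$ constrain those inside $W$ only through $\partial W$.

\begin{lem}\label{lem-markov}
For every finite $W$ we have $x[W]\perp_{L_{\partial W}}L_{G\sm W}$.
\end{lem}

\begin{proof}
Put $h=\td(x[W]/L_{\partial W})$. If the lemma fails, there is a finite $E'\supset W\cup\partial W$ with $\td(x[W]/L_{E'\sm W})\leq h-1$. A large cube $B$ for $E\cup E'$ contains disjoint translates $a+E'$, $a\in I$, with $|I|\geq\varepsilon|B|$ for a fixed $\varepsilon>0$. Put $B'=B\sm(I+W)$. Then
\begin{equation}\label{eq-lower}
\delta|B|\leq t(B)\leq t(B')+(h-1)|I| .
\end{equation}

Define a family $z[B]$ as follows. On $B'$ it agrees with $x$. For each $a\in I$ in turn, let $z[a+W]$ be conjugate to $x[a+W]$ over $L_{a+\partial W}$, and independent over this field from $\Omega$ and the earlier choices. Since $a+\partial W\subset B'$, we have $\td(z[B]/\bk)=t(B')+h|I|$.

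A translate $g+E\subset B$ either lies in $B'$, or meets some $a+W$ and then lies in $a+(W\cup\partial W)$. In both cases $z[g+E]$ is conjugate to $x[g+E]$ over $\bk$. By \eqref{eq-delta},
\[
t(B')+h|I|\leq\delta|B|+o(|B|).
\]
Together with \eqref{eq-lower} this gives $|I|=o(|B|)$, a contradiction.
\end{proof}

\begin{lem}\label{lem-invariants}
There is a finite nonempty $W_0\subset G$ such that
\[
\bigcap_{a\in G}L_{G\sm(a+W_0)}=\bk .
\]
\end{lem}

\begin{proof}
Take a nonzero subgroup $\Z^s\subset G$ containing $E$, and an integer $c$ with $E-E\subset[-c,c]^s$. Put $Q=[0,T)^s$ and $W_0=[c,T-c)^s$, with $T$ so large that $W_0\neq\emptyset$ and $n|Q\sm W_0|\leq|Q|/2$. Then $\partial W_0\subset Q$. Fix a partition of $G$ into translates of $Q$, which we call cells.

Suppose that the intersection contains some $f\notin\bk$. It then contains all the $f[g]$. These have distinct scales, so they are algebraically independent over $\bk$. Choose a finite $E'$ with $f\in L_{E'}$, and let $B$ be a large cube for $E'+Q-Q$. Let $B'$ be the union of the cells which meet $B+E'$. Then $|B'|\sim|B|$, and $f[g]\in L_{B'}$ for $g\in B$.

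For any set $B''$ containing a cell $a+Q$, Lemma~\ref{lem-markov} shows that $L_{B''}$ and $L_{G\sm(a+W_0)}$ are algebraically independent over $L_{B''\sm(a+W_0)}$. Their intersection is therefore this last field. Apply this successively to the cells $a+Q$ of $B'$. We find that the $f[g]$, $g\in B$, lie in $L_{B^*}$, where $B^*$ is obtained from $B'$ by removing all the corresponding $a+W_0$. Hence $|B|\leq n|B^*|\leq|B'|/2$, which is false for large $B$.
\end{proof}

\section{End of the proof of Proposition~\ref{prop-main}}\label{sec-end}

Take $W_0$ from Lemma~\ref{lem-invariants}, and put $W_1=W_0+E-E$ and $\Delta=W_1-W_1$. Take $\Phi_0$ from Lemma~\ref{lem-cluster}, applied to $z=x[W_1]$ and $s=\rho$. Writing $\rho\Delta$ for the sum of $\rho$ copies of $\Delta$, put
\[
\Phi=-W_0+\rho\Delta+\Phi_0 .
\]

Let $B\subset G$ be finite and $m=n|B|$. Since $x$ is additively free, $\lambda(x[B])\notin\bk$ for every nonzero $\lambda\in R^m$. The submodules $\{\lambda:\lambda(x[B])\in\Omega^{\geq g}\}$ of $R^m$ are saturated, because the fields $\Omega^{\geq g}$ are algebraically closed. They therefore form a finite flag with free quotients. A basis adapted to this flag is an automorphism $\pi$ of $\Ga^m$ over $\bk$ with
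\[
\pi(x[B])=(y_g)_{g\in J}.
\]
Here $J\subset G$ is finite, $y_g$ is an $m_g$-tuple in $\Omega^{\geq g}$, and $\lambda(y_g)\notin\Omega^{>g}$ for every nonzero $\lambda\in R^{m_g}$. Write $y_{>g}=(y_{g'})_{g'>g}$. Then
\[
n|B|-t(B)=\sum_{g\in J}\epsilon_g,\qquad\epsilon_g=m_g-\td\bigl(y_g/\bk(y_{>g})\bigr).
\]
By Lemma~\ref{lem-one-scale},
\beg�in{equation}\label{eq-eps}
\epsilon_g\leq m_g-\td(y_g/\Omega^{>g})\leq\rho .
\end{equation}
The following lemma thus completes the proof.

\begin{lem}
If $g\in J$ and $g\notin B+\Phi$, then $\epsilon_g=0$.
\end{lem}

\begin{proof}
Put $C=\Omega^{>g}$. Let $Y$ be the locus of $y_g$ over $C$, and $U$ the locus of $(y_g,y_{>g})$ over $\bk$. Let $\eta$ be a generic point of $Y$ over $\Omega$, and put $h=\eta-y_g$. We shall show that translation by $(h,0)$ preserves $U$.

\smallskip\noindent\emph{Choice of the twists to be changed.}
For $I\subset G$ put $W=I+W_0$. By \eqref{eq-eps}, the number $\td(h/L_{G\sm W})$ lies between $m_g-\rho$ and $m_g$. Start with $I=\emptyset$, and add one element at a time to $I$ for as long as this number can be increased. We stop with $|I|\leq\rho$. The field of definition of the locus of $h$ over $L_{G\sm W}$ then lies in $L_{G\sm(a+W_0)}$ for every $a$. By Lemma~\ref{lem-invariants} it lies in $\bk$. Thus $h\perp_{\bk}L_{G\sm W}$.

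Let $x'[W]$ be conjugate to $x[W]$ over $L_{G\sm W}$, and independent from $\Omega(h)$ over this field. Put $x'[a]=x[a]$ for $a\notin W$. Then $x'[B]$ is conjugate to $x[B]$ over $\bk$, and transitivity gives
\begin{equation}\label{eq-hx}
h\perp_{\bk}x'[B].
\end{equation}

\smallskip\noindent\emph{The change does not involve the scale $g$.}
Make $I$ into a graph by joining two elements whose difference lies in $\Delta$. Let $I'$ be the union of the connected components which meet $B-W_0$, and put $W'=I'+W_0$. Then
\[
I'\subset B-W_0+\rho\Delta,\qquad W\cap B\subset W',\qquad\partial W'\subset(I'+W_1)\sm W .
\]
By Lemma~\ref{lem-markov}, $x[W']$ is independent from $L_{G\sm W}$ over $L_{\partial W'}$. The same is true of its conjugate $x'[W']$. By transitivity $x'[W']$ is independent from $\Omega$ over $L_{\partial W'}$, and so also over $L'=L_{I'+W_1}$.

We have $g\notin I'+\Phi_0$, so Lemma~\ref{lem-cluster} gives $L'\perp_C\Omega^{\geq g}$. One more use of transitivity yields
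\begin{equation}\label{eq-yg}
(L',x'[W'])\perp_Cy_g .
\end{equation}

\smallskip\noindent\emph{Conclusion.}
Let $\pi_g$ consist of the components of $\pi$ of index at least $g$. Put
\[
y'=\pi_g(x'[B]),\qquad w=\pi_g(x'[B]-x[B]).
\]
Since $\pi_g$ is additive, $(y_g,y_{>g})+w=y'$, and this point lies in $U$. The coordinates of $w$ lie in $L'(x'[W'])$. By \eqref{eq-yg}, the point $y_g$ is therefore generic in $Y$ over $C(w)$.

The condition $(\xi,y_{>g})+w\in U$ on a point $\xi$ is closed and defined over $C(w)$. It holds at $y_g$, hence on all of $Y$. Taking $\xi=\eta$ gives $y'+(h,0)\in U$. By \eqref{eq-hx}, the point $y'$ is generic in $U$ over $\bk(h)$. So $U+(h,0)=U$.

The points $h'$ with $U+(h',0)=U$ form a closed subgroup of $\Ga^{m_g}$ defined over $\bk$. If it were proper, a nonzero $\lambda\in R^{m_g}$ would kill $h$. Then $\lambda(\eta)=\lambda(y_g)$, so $\lambda$ would be constant on $Y$, and $\lambda(y_g)$ would lie in $C$. This is excluded. Hence $U$ is stable under all of $\Ga^{m_g}\times0$, and $\epsilon_g=0$.
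\end{proof}

This proves Proposition~\ref{prop-main}, and with it Theorems~\ref{thm-ultra} and~\ref{thm-main}.

\section{Common factors and modules of finite rank}\label{sec-appl}

The first application is an additive analogue of Schinzel's conjecture on common factors of lacunary polynomials, which Bombieri and Zannier proved in characteristic $0$ (see the appendix to \cite{Sc}).

\begin{cor}
For all $n$ and $D$ there is an integer $N$, independent of $K$, with the following property. Let $f_1,f_2\in K[X_1,\dots,X_n]$ be coprime of degree at most $D$. Let $P=(P_1,\dots,P_n)$ be a tuple of additive forms over $K$ in any number of variables. Then every irreducible common factor of $f_1(P)$ and $f_2(P)$ divides $\lambda(P)-c$, for some $c\in K$ and some nonzero form $\lambda$ of length at most $N$.
\end{cor}

\begin{proof}
The set $V=\{f_1=f_2=0\}$ has dimension at most $n-2$. Let $H$ be the image of $P$, and $A$ the closure of the image of the hypersurface defined by the common factor. Then $A\subset V\cap H$ and $\dim A\geq\dim H-1$. Apply Theorem~\ref{thm-main}~b) with $k=K$.
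\end{proof}

The second is a Mordell--Lang statement for modules of finite rank, which need not be finitely generated as they are in \cite{Gh}. Fix $\gamma\in K^s$. Let $\Gamma$ be the set of $z\in K$ such that $\alpha(z)=\mu(\gamma)$ for some nonzero $\alpha\in k\{F\}$ and some $\mu\in k\{F\}^s$.

\begin{cor}
Let $V\subset\Ga^n$ be closed over $K$. Assume that $V$ contains no translate of a connected subgroup of positive dimension defined over $k$. There is an integer $N$ such that every $x\in V\cap\Gamma^n$ satisfies a system
\[
\lambda_j(x)=\mu_j(\gamma)+c_j\qquad(1\leq j\leq n),
\]
where $c_j\in k$, the $\lambda_j$ and $\mu_j$ are forms over $k$ of length at most $N$, and the $\lambda_j$ are independent.
\end{cor}

\begin{proof}
The points $\gamma$ and $(x,\gamma)$ have the same defect $e$. Let $A\subset V$ be irreducible, contain $x$, and satisfy $\df_k(A\times\{\gamma\})\leq e$. The projection of $\Lambda_k(A\times\{\gamma\})$ to the first $n$ variables has a kernel of rank $s-e$, so its image has rank at least $n-\dim A$. The forms in this image are constant on $A$. Hence $A$ is a translate of a subgroup defined over $k$, and $A=\{x\}$.

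Thus $(x,\gamma)$ is $k$-optimal in $V\times\{\gamma\}$. The projections of the forms given by Theorem~\ref{thm-main}~a) have rank $n$, and we select $n$ independent ones.
\end{proof}

\section{The case of subgroups defined over a fixed finite field}

We prove Theorem~\ref{thm-dense}. Only Proposition~\ref{prop-ax} and the definition of scales are needed.

Put $k=\Fpbar$, and let $V$ be defined over a finitely generated extension $K_0$ of $k$. The intersections of $V$ with the subgroups in question are defined over $\overline{K_0}$. So we may assume $K=\overline{K_0}$, which is countable.

Suppose that the theorem fails. Choose a sequence of points $x^{(i)}\in V(K)$, each killed by $v+1$ independent forms over $\F_q$, such that every proper closed subset of $V$ contains only finitely many terms of the sequence. Use Section~\ref{sec-scales} with $k_i=k$ and $K_i=K_0$, and embed $K$ diagonally in $\Omega$. Then $x=(x^{(i)})$ is a generic point of $V$ over $K$.

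Let $b$ be a separating transcendence basis of $K_0$ over $k$, with $d$ elements. It is $p$-independent in $S$, hence algebraically independent over $\Omega^{>0}=\bigcap_jS^{p^j}$. Thus
\begin{equation}\label{eq-K}
K\subset\Omega^{\geq0},\qquad K\perp_k\Omega^{>0}.
\end{equation}

Let $g$ be the minimum of $0$ and the scales of the coordinates of $x$. Put $C=\Omega^{>g}$, and choose a representative $a$ of $g$ with $x\in S_a^n$. For each $i$, the forms over $\F_q$ whose value at $x^{(i)}$ lies in $k$ make up a direct summand of $\F_q\{F\}^n$ of rank at least $v+1$. As in the proof of Lemma~\ref{lem-one-scale}, we obtain $v+1$ formal relations of $x$ for the field $S_a$, with independent linear parts. Their coefficients lie in $\F_q$, because this field is finite.

The forms over $k$ whose value at $x$ lies in $C$ make up a direct summand, of rank $j$ say. After an automorphism of $\Ga^n$ over $k$, we have $x=(y,y')$, where $y'\in C^j$ and no nonzero form over $k$ sends $y$ into $C$. Dropping the last $j$ coordinates of the formal relations leaves at least $v+1-j$ independent formal relations of $y$, with coefficients in $k$.

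Apply Proposition~\ref{prop-ax} to $y$. If $g<0$, then $K\subset C$, and we take $M=C(y)$ with no $p$-independent elements. If $g=0$, we take $M=C(y,F^a(b))$ with the $d$ elements $F^a(b)$. In both cases, using (i) for the last equality,
\[
v+1-j\leq\td(y/CK)\leq v-\td(y'/K)=v-\min(j,v).
\]
Hence $j\geq v+1$, and $x$ is algebraic over $K(y')$.

If $g<0$, this gives $x\in C^n$, contrary to the choice of $g$. If $g=0$, then \eqref{eq-K} gives $\td(y'/k)=\td(y'/K)\leq v$, contrary to (ii). This proves Theorem~\ref{thm-dense}.\qed

\end{document}
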